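# Generic invariance of Fano type by counting sections

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Kim proved that the geometric generic fibre of a family of pairs is of Fano type if and only if a Zariski-dense set of closed fibres are of Fano type with the same anticanonical volume. We give a short proof based on two dimension counts. It includes a new proof of the required semicontinuity of volumes, and it gives a criterion involving only one fibre.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. A *pair* $(Z,\Delta)$ is a normal variety with an effective $\mathbb Q$-divisor such that $K_Z+\Delta$ is $\mathbb Q$-Cartier. For projective $Z$, we say that $(Z,\Delta)$ is *of Fano type* if there is a $\mathbb Q$-divisor $\Delta'\ge0$ with $(Z,\Delta+\Delta')$ klt and $-(K_Z+\Delta+\Delta')$ ample.

**Theorem 1** (Kim [K, Theorem 1.2]). *Let $(X,\Delta)$ be a pair over $k$, and let $X\to S$ be a projective surjective morphism to a normal variety with generic point $\eta$. The following are equivalent.*

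*(a) There are $v>0$ and a Zariski-dense set $S'\subset S$ of closed points such that, for all $s\in S'$, the fibre $(X_s,\Delta_s)$ is of Fano type and $\operatorname{vol}(-(K_{X_s}+\Delta_s))=v$.*

*(b) The geometric generic fibre $(X_{\bar\eta},\Delta_{\bar\eta})$ is of Fano type.*

### Previous work

Choi, Li and Zhou [CLZ] asked whether a dense set of Fano type fibres suffices without any volume condition. They proved this for weak Fano fibres, for very general $S'$, and for fibres with bounded klt complements. Kim proved Theorem 1, its analogue for reduction modulo $p$, and the case of surfaces with no volume condition.

Kim's proof of (a)⇒(b) has two substantial inputs.

- Xu's theorem [X] says that the log canonical threshold of a graded sequence of ideals is computed by a quasi-monomial valuation. It rests on Birkar's boundedness of complements.
- Jiao's theorem [J] says that the generic volume is the infimum of the volumes over any dense set. It is proved with Fujita approximation, the orthogonality estimate of Boucksom–Demailly–Păun–Peternell, and inequalities of Hodge type.

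Kim connects these through weighted blow-ups in families, a volume criterion of Fulger–Kollár–Lehmann, and continuity on valuation spaces.

A later version of [J] also shows that $\epsilon$-log canonicity of $\mathbb Q$-linear systems passes to the generic fibre when the volume is constant. Kim and Lee [KL] treat fibres of $\epsilon$-lc Calabi–Yau type. Lee and Nagaoka [LN] show that the analogous question for Mori dream spaces has a negative answer.

### What is new

We prove Theorem 1 without citing either input and without any of the connecting tools. There are two steps.

1. We prove $h^0(K_Y+(n+1)H+L)\ge \operatorname{vol}(L)/n!$ for every divisor $L$ on a smooth projective $n$-fold $Y$ with $H$ very ample. The semicontinuity of volumes then follows from that of $h^0$.
2. On a Fano type fibre we find a linear space of pluri-anticanonical sections, of positive asymptotic density, in which *every* nonzero section gives a klt pair. By a dimension count, one of these sections extends to the generic fibre.

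The second step gives the following quantitative result, which to my knowledge is new. Families of pairs are defined in §2.

**Theorem 2.** *For every pair $(Z,\Delta_Z)$ of Fano type over $k$ there is $c>0$ with the following property. If $(Z,\Delta_Z)$ is a closed fibre of a family of pairs $(X,\Delta)\to S$ over a smooth variety, and*
$$\operatorname{vol}(-(K_{X_\eta}+\Delta_\eta))>\operatorname{vol}(-(K_Z+\Delta_Z))-c,$$
*then $(X_{\bar\eta},\Delta_{\bar\eta})$ is of Fano type.*

Our proof of (a)⇒(b) does not use the minimal model program. The converse is a shortened form of Kim's spreading-out argument, and needs [BCHM] only when $k$ is countable. The whole proof of Theorems 1 and 2 is in §§3–5. Section 6 is a supplement that recovers Kim's other two theorems.

Several ideas are borrowed. Applying Castelnuovo–Mumford regularity to Frobenius pushforwards is a familiar device; see [Ke]. Comparing $F_*\mathcal O$ with a free module to obtain semicontinuity is modelled on Hilbert–Kunz theory [Sm]. Lemma 5 is the usual proof that Tian's $\alpha$-invariant is positive. Extending a complement and applying inversion of adjunction appears in [CLZ], in situations where all sections extend.

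## 2. Conventions and standard facts

A *family of pairs* over a regular integral base $S$ consists of:

- a flat projective morphism $X\to S$ with normal integral geometric fibres of dimension $n$;
- a $\mathbb Q$-divisor $\Delta\ge0$ whose support contains no fibre, such that
$$D:=-(K_{X/S}+\Delta)$$
is $\mathbb Q$-Cartier.

The morphism is smooth in codimension one on each fibre. Hence these data pull back to a family of pairs over any regular integral base, and $D_s=-(K_{X_s}+\Delta_s)$. We assume $n\ge1$, as the case $n=0$ is trivial.

We use resolution of singularities and spreading out [EGA, §§8–9] freely. In particular, finitely many objects on $X_{\bar\eta}$ extend over a finite cover of a dense open subset of $S$. Such a base change does not alter the geometric fibres. We also use the following facts.

**(F1) Volume is a limit** [LM, Theorem A]. For a $\mathbb Q$-Cartier divisor $L$ on a geometrically integral projective $n$-fold, in any characteristic, $h^0(mL)=\operatorname{vol}(L)\,m^n/n!+o(m^n)$ as $m\to\infty$ with $mL$ Cartier.

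**(F2) Regularity** [M, Lecture 14]. If $H$ is very ample and a coherent sheaf $\mathcal F$ has $H^i(\mathcal F(-iH))=0$ for all $i>0$, then $\mathcal F$ is globally generated.

**(F3) Small multiplicity** [L, Proposition 9.5.13]. If $Y$ is smooth in characteristic $0$ and a $\mathbb Q$-divisor $G\ge0$ has multiplicity less than $1$ at every point, then $(Y,G)$ is klt.

**(F4) Inversion of adjunction** [KM, Theorem 5.50]. Let $(X,\Theta)$ be a pair over $k$, and let $X_0$ be a normal prime Cartier divisor not contained in $\operatorname{Supp}\Theta$. If $(X_0,\Theta|_{X_0})$ is klt, then $(X,X_0+\Theta)$ is plt near $X_0$.

## 3. The generic volume

**Lemma 3.** *Let $Y$ be a smooth projective $n$-fold over an algebraically closed field of any characteristic. Let $H$ be very ample and put $J=K_Y+(n+1)H$. Then every Cartier divisor $L$ satisfies*
$$h^0(J+L)\ge \operatorname{vol}(L)/n!.$$

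*Proof.* Suppose first that the characteristic is $p>0$. Let $F$ be the absolute Frobenius, $q=p^e$, and $\mathcal E=F^e_*\mathcal O_Y$. The sheaf $\mathcal E$ is locally free of rank $q^n$. By the projection formula, $h^i(\mathcal E(N))=h^i(qN)$ for every divisor $N$.

For $1\le i\le n$ and $q\gg0$, Serre duality and Serre vanishing give
$$h^i(\mathcal E^\vee(J-iH))=h^{n-i}(-q(n+1-i)H)=h^i(K_Y+q(n+1-i)H)=0.$$
By (F2), $\mathcal E^\vee(J)$ is globally generated. Choose $q^n$ sections that form a basis at the generic point. They define an injection $\mathcal E\hookrightarrow\mathcal O_Y(J)^{\oplus q^n}$. Twisting by $L$ gives
$$h^0(qL)\le q^n\,h^0(J+L).$$
Divide by $q^n$, let $q\to\infty$, and apply (F1).

In characteristic $0$, spread out $(Y,H,L)$ over a finitely generated $\mathbb Z$-algebra. For a geometric point $t$ over a general closed point, $Y_t$ is a smooth variety, $H_t$ is very ample, and $h^0(J_t+L_t)=h^0(J+L)$. Semicontinuity gives $h^0(mL)\le h^0(mL_t)$ for all $m$. Hence
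$$\operatorname{vol}(L)\le\operatorname{vol}(L_t)\le n!\,h^0(J_t+L_t)=n!\,h^0(J+L).\qquad\square$$

The next statement is due to Jiao [J] over a field and to Kim [K] over an arithmetic base.

**Lemma 4.** *Let $S$ be an integral Noetherian scheme whose generic point $\eta$ has characteristic $0$. Let $X\to S$ be flat and projective with normal integral geometric fibres of dimension $n$, and let $L$ be $\mathbb Q$-Cartier on $X$. If $\operatorname{vol}(L_s)\ge v$ for all $s$ in a dense set $S'$, then $\operatorname{vol}(L_\eta)\ge v$.*

*Proof.* By scaling, assume $L$ is Cartier. Resolve $X_\eta$, spread out, and pull back $L$. After shrinking $S$, this changes no fibrewise volume. So we may assume that $X\to S$ is smooth, with a relatively very ample divisor $H$. Put $J=K_{X/S}+(n+1)H$.

For each $m\ge 1$, the function $s\mapsto h^0(J_s+mL_s)$ is constant on a dense open set. Choose $s\in S'$ in that set. Lemma 3 gives
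$$h^0(J_\eta+mL_\eta)=h^0(J_s+mL_s)\ge \operatorname{vol}(L_s)\frac{m^n}{n!}\ge v\frac{m^n}{n!}.\tag{1}$$
Fix an effective divisor $C\ge J_\eta$ on $X_\eta$. The restriction sequence for $C$ shows that
$$h^0(J_\eta+mL_\eta)\le h^0(C+mL_\eta)\le h^0(mL_\eta)+O(m^{n-1}).$$
Now let $m\to\infty$. $\square$

## 4. Extending one section

**Lemma 5.** *Let $(Z,\Delta)$ be an $n$-dimensional pair of Fano type over $k$. Then*
$$-(K_Z+\Delta)\sim_{\mathbb Q}\Gamma+A,$$
*with $\Gamma\ge0$ and $A$ ample, such that $(Z,\Delta+\Gamma+G)$ is klt for every effective $G\sim_{\mathbb Q}A$. The same $\Gamma$ and $A$ work over every extension field of $k$.*

*Proof.* Take $\Delta'$ as in the definition of Fano type. By Bertini, there is an effective ample $M\sim_{\mathbb Q}-(K_Z+\Delta+\Delta')$ such that $(Z,\Theta)$ is klt, where $\Theta=\Delta+\Delta'+M$.

On a projective log resolution $\mu:Y\to Z$, write $\mu^*(K_Z+\Theta)=K_Y+\Theta_Y$. Then $\Theta_Y\le(1-\delta)\Sigma$ for a reduced simple normal crossing divisor $\Sigma$ and a rational $\delta\in(0,1)$. Fix a very ample $H$ on $Y$ and a rational $\epsilon\in(0,1)$ with $\epsilon\,(\mu^*M\cdot H^{n-1})<\delta$. Put
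$$A=\epsilon M,\qquad \Gamma=\Delta'+(1-\epsilon)M.$$

Let $0\le G\sim_{\mathbb Q}A$ be defined over an extension field, which we may take to be algebraically closed. Multiplicity is bounded by degree, so at every point $y$,
$$\operatorname{mult}_y\mu^*G\le\mu^*G\cdot H^{n-1}<\delta.$$
Thus $(Y,\delta^{-1}\mu^*G)$ is klt by (F3). Since $(Y,\Sigma)$ is log canonical, the convex combination $(Y,(1-\delta)\Sigma+\mu^*G)$ is klt. Hence $(Z,\Theta+G)$ is klt, and so is the smaller pair $(Z,\Delta+\Gamma+G)$. $\square$

**Proof of Theorem 2.** Apply Lemma 5 to $(Z,\Delta_Z)$ and put $c=A^n$. Let $Z$ be the fibre over $s\in S$. We may assume $\dim S>0$.

Blow up $s$, and let $V$ be the local ring at the generic point of the exceptional divisor. It is a discrete valuation ring with fraction field $k(S)$. The family $X_V$ has generic fibre $X_\eta$. Its closed fibre $X_0$ is obtained from $Z$ by extending the ground field.

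For sufficiently divisible $m$, consider two subspaces of $H^0(X_0,mD_0)$.

- Let $W_m$ be the image of $H^0(X_V,mD)$. This $V$-module is finitely generated and torsion-free, so it is free of rank $h^0(mD_\eta)$. A section restricts to zero exactly when it is divisible by a uniformizer. Hence $\dim W_m=h^0(mD_\eta)$.
- Let $U_m$ be the subspace defining the linear system $m\Gamma+|mA|$. Then $\dim U_m=h^0(mA)$.

By (F1),
$$\dim W_m+\dim U_m-h^0(mD_0)=\bigl(\operatorname{vol}(D_\eta)+c-\operatorname{vol}(D_0)\bigr)\frac{m^n}{n!}+o(m^n).\tag{2}$$
By hypothesis this is positive for large $m$. So some $\sigma\in H^0(X_V,mD)$ restricts to a nonzero element of $U_m$.

Put $B=\frac1m\operatorname{div}(\sigma)\sim_{\mathbb Q}D$. Then $B_0=\Gamma+G$ with $0\le G\sim_{\mathbb Q}A$, so $(X_0,\Delta_0+B_0)$ is klt by Lemma 5. Since $X_V$ is a localization of a $k$-variety, (F4) shows that $(X_V,X_0+\Delta+B)$ is plt near $X_0$. By properness, the only open neighbourhood of $X_0$ is $X_V$. Therefore $(X_\eta,\Delta_\eta+B_\eta)$ is klt, and it remains so over $\bar\eta$.

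Finally, $\operatorname{vol}(D_\eta)>\operatorname{vol}(D_0)-A^n\ge0$, so $D_{\bar\eta}$ is big. Write $D_{\bar\eta}\sim_{\mathbb Q}A'+N$ with $A'$ ample and $N\ge0$. For small rational $t>0$, put $\Delta'=(1-t)B_{\bar\eta}+tN$. Then $(X_{\bar\eta},\Delta_{\bar\eta}+\Delta')$ is klt, and
$$-(K_{X_{\bar\eta}}+\Delta_{\bar\eta}+\Delta')\sim_{\mathbb Q}tA'$$
is ample. $\square$

## 5. Proof of Theorem 1

Having a normal integral geometric fibre is a constructible condition on $S$. So under either (a) or (b), we may shrink $S$ until it is smooth and $(X,\Delta)\to S$ is a family of pairs.

**(a)⇒(b).** Lemma 4 gives $\operatorname{vol}(D_\eta)\ge v$. Apply Theorem 2 to the fibre over any point of $S'$.

**(b)⇒(a).** Choose $\Delta'$ on $X_{\bar\eta}$ as in the definition of Fano type, and spread it out together with a log resolution. On a general fibre, ampleness, simple normal crossings and the discrepancies are preserved. So all closed fibres over a dense open set are of Fano type. It remains to control their volumes.

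If $k$ is uncountable, the very general closed points $s$ form a dense set. They satisfy $h^0(mD_s)=h^0(mD_\eta)$ for all $m$ with $mD$ Cartier, which proves (a).

For arbitrary $k$, we use that a projective klt pair with big log canonical divisor has a log canonical model [BCHM, Theorem 1.2]. By Bertini, choose $0\le B\sim_{\mathbb Q}D_{\bar\eta}$ with $(X_{\bar\eta},\Delta_{\bar\eta}+B)$ klt. For small rational $t>0$, the pair $(X_{\bar\eta},\Delta_{\bar\eta}+(1+t)B)$ is klt. Its log canonical divisor is $\mathbb Q$-linearly equivalent to the big divisor $tD_{\bar\eta}$.

Let $Z'$ be its log canonical model. On a common resolution $\mu:Y\to X_{\bar\eta}$, $g:Y\to Z'$, we have
$$\mu^*D_{\bar\eta}\sim_{\mathbb Q}g^*P+E,\tag{3}$$
where $P$ is ample and $E\ge0$ is $g$-exceptional. Spread out these data. On a general fibre, $\mu_s$ and $g_s$ are birational morphisms of normal varieties, $P_s$ is ample, and $E_s$ is effective and $g_s$-exceptional. Hence
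$$\operatorname{vol}(D_s)=P_s^n=P^n>0$$
for all closed points $s$ of a dense open set. $\square$

## 6. Supplement: Kim's other two theorems

Nothing in this section is needed for Theorems 1 and 2.

### Reduction modulo $p$

In characteristic $p$, write $q=p^e$. Call an effective Weil divisor $E$ on a normal variety $Z$ *$q$-split* if $\mathcal O_Z\to F^e_*\mathcal O_Z(E)$ splits. This property passes to smaller effective divisors.

We say $(Z,\Theta)$ is *globally $F$-regular* if, for every effective Weil divisor $C$, the divisor $\lceil(q-1)\Theta\rceil+C$ is $q$-split for some $q>1$. Composing splittings shows that every power of that $q$ also works. We say $(Z,\Theta)$ is *strongly $F$-regular* if it has an open cover by globally $F$-regular pieces.

**Theorem 6** (Kim [K, Theorem 1.6]). *Let $(X,\Delta)$ be a projective pair over $\mathbb C$, with a model over a finitely generated $\mathbb Z$-algebra $R\subset\mathbb C$. Then $(X,\Delta)$ is of Fano type if and only if the geometric fibres over a dense set of closed points of $\operatorname{Spec}R$ are globally $F$-regular and have the same anticanonical volume $v>0$.*

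We use two further published results.

**(F5)** [SS, Theorems 4.3 and 1.2]. If $(Z,\Delta)$ is projective and globally $F$-regular, there is $\Theta\ge\Delta$ with $(Z,\Theta)$ globally $F$-regular and $-(K_Z+\Theta)$ ample. A klt log Fano pair in characteristic $0$ has a model whose closed fibres are all globally $F$-regular.

**(F6)** ([MS, Theorems 6.21 and 6.27]; see [ST, §3.1] for arbitrary Cartier index). Consider a family of pairs over the Witt ring $W(\overline{\mathbb F}_p)$. If its closed fibre is strongly $F$-regular, then its generic fibre is klt.

Fact (F6) replaces (F4). It is much deeper, since its proof uses perfectoid methods, so the claim of lighter prerequisites is made only for Theorem 1.

The analogue of Lemma 5 comes from positivity of the Frobenius $\alpha$-invariant (compare [P]). We include a proof for pairs.

**Lemma 7.** *Let $(Z,\Delta)$ be an $n$-dimensional projective globally $F$-regular pair over $\overline{\mathbb F}_p$. Then $-(K_Z+\Delta)\sim_{\mathbb Q}\Gamma+A$, with $\Gamma\ge0$ and $A$ ample, such that $(Z,\Delta+\Gamma+G)$ is strongly $F$-regular for every effective $G\sim_{\mathbb Q}A$.*

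*Proof.* Take $\Theta$ from (F5) and a very ample $H\sim-r(K_Z+\Theta)$. Choose an integer $a$ and an embedding $\omega_Z((n+1)H)\hookrightarrow\mathcal O(aH)$. Choose $b$ such that some member of $|(b-2)H|$ is at least $\Theta$. Put $N_q=\lceil(q-1)\Theta\rceil$.

*Step 1. There is $q_0$ such that $N_{q_0}+E'$ is $q_0$-split for all $E'\in|(a+b)H|$.*

Let $I_e\subset H^0((a+b)H)$ be the subspace killed by all maps $F^e_*\mathcal O(N_q+(a+b)H)\to\mathcal O$. A nonzero section $g$ lies outside $I_e$ exactly when $N_q+\operatorname{div}g$ is $q$-split. So the subspaces $I_{e!}$ decrease and have zero intersection. They are finite-dimensional, so one of them is zero.

*Step 2. For $q\gg0$ and every $E\in|qbH|$, the divisor $E+qN_{q_0}$ is $qq_0$-split.*

By duality for Frobenius, Serre vanishing and (F2), the sheaf
$$\mathcal Hom\bigl(F^e_*\mathcal O,\omega_Z((n+1)H)\bigr)\cong(F^e_*\omega_Z)((n+1)H)$$
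is globally generated for $q\gg0$. Write $E=\operatorname{div}g$, and view $g$ as a nonzero section of $(F^e_*\mathcal O)(bH)$. Then some map $\phi:F^e_*\mathcal O(qbH)\to\mathcal O((a+b)H)$ has $\phi(g)\ne0$.

With $E'=\operatorname{div}\phi(g)$, this is a map $F^e_*\mathcal O(E)\to\mathcal O(E')$ sending $1$ to $1$. Twist it by $N_{q_0}$ and take reflexive hulls. Then push forward by the $q_0$-th power Frobenius and compose with the splitting from Step 1.

*Step 3. If $0\le G\sim_{\mathbb Q}tH$ with $t\le1/q_0$, then $(Z,\Theta+G)$ is globally $F$-regular.*

Enlarging $G$, assume $t=1/q_0$. Choose $l$ with $lq_0G\in|lH|$. Given $C\ge0$, choose $C'\in|dH|$ with $C'\ge C$. For $q\gg0$ we have $q(b-2)+l\lceil q/l\rceil+d\le qb$. So some $E\in|qbH|$ satisfies $E\ge q\Theta+qq_0G+C$. Then
$$E+qN_{q_0}\ge qq_0(\Theta+G)+C,$$
and Step 2 applies.

*Step 4.* Take general $H_1,\dots,H_{j-1}\in|H|$, so that at most $n$ of them pass through any point. Put
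$$A=\frac1{rj}H,\qquad \Gamma=\Theta-\Delta+\frac1{rj}\sum_{i=1}^{j-1}H_i.$$
Then $\Gamma+A\sim_{\mathbb Q}-(K_Z+\Delta)$. Let $0\le G\sim_{\mathbb Q}A$. Near any point, $\Delta+\Gamma+G$ equals $\Theta+G'$ for some effective $G'\sim_{\mathbb Q}tH$ with $t\le(n+1)/(rj)$. For $j\ge(n+1)q_0$, Step 3 finishes the proof. $\square$

**Proof of Theorem 6.** Suppose the dense set exists. After localizing $R$, the model is a family of pairs, and $R$ is étale over a polynomial ring $\mathbb Z[x_1,\dots,x_d]$. Lemma 4 gives $\operatorname{vol}(D_\eta)\ge v$.

Fix a geometric point $\bar s:R\to\overline{\mathbb F}_p$ over the dense set, and let $V=W(\overline{\mathbb F}_p)$. Residue classes in $V$ are uncountable, so the elements $\bar s(x_i)$ have algebraically independent lifts to $V$. By étaleness, $\bar s$ then lifts to a map $R\to V$. This map is injective because $R$ is a domain algebraic over $\mathbb Z[x_1,\dots,x_d]$.

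The family $X_V$ has closed fibre $X_{\bar s}$. Apply the count (2), with Lemma 7 in place of Lemma 5. It gives $0\le B\sim_{\mathbb Q}D$ on $X_V$ such that $(X_{\bar s},\Delta_{\bar s}+B_{\bar s})$ is strongly $F$-regular. By (F6) and the last paragraph of §4, the geometric generic fibre of $(X_V,\Delta_V)$ is of Fano type. The field $\overline{\operatorname{Frac}V}$ has the cardinality of the continuum, so it embeds in $\mathbb C$ over $R$. Thus $(X,\Delta)$ is of Fano type.

Conversely, suppose $(X,\Delta)$ is of Fano type. Apply (F5) to a log Fano pair $(X,\Delta+\Delta')$, and spread out (3). Global $F$-regularity survives dropping $\Delta'$ and passing from a finite field to its algebraic closure. So over a finitely generated extension $R'\supset R$, all geometric closed fibres are globally $F$-regular with the same positive volume. The image of $\operatorname{Spec}R'$ contains a dense open subset of $\operatorname{Spec}R$, and its closed points give the required set. $\square$

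### Surfaces

**Corollary 8** (Kim [K, Theorem 1.3]). *Let $X\to S$ be a projective surjective morphism of normal $k$-varieties. If a dense set of closed fibres are surfaces of Fano type, then $X_{\bar\eta}$ is of Fano type.*

*Proof.* We use Zariski decomposition, as in [GT] and [K], to show that the volume condition is automatic. It is standard that a normal projective surface is of Fano type if and only if its minimal resolution is. Spreading out the minimal resolution of $X_{\bar\eta}$, we may therefore assume that $S$ and $X\to S$ are smooth. Put $D=-K_{X/S}$.

The first inequality in (1) gives $h^0(J_\eta+mD_\eta)>0$ for all $m\ge1$. So $D_{\bar\eta}$ is pseudo-effective and has a Zariski decomposition $P+N$.

Comparison with a Fano type fibre shows that $\chi(\mathcal O)=1$ and $K\cdot H<0$ on $X_{\bar\eta}$, where $H$ is relatively ample. For divisible $m>0$ we get $h^2(mP)=h^0(K-mP)=0$. Riemann–Roch then gives
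$$h^0(mP)\ge1+\tfrac12m(m+1)P^2\ge1.$$

Spread out $N$ and an effective representative of $P$. On a general fibre their components remain irreducible, with the same intersection numbers. Hence $P_s$ is nef, and $P_s+N_s$ is the Zariski decomposition of $D_s$. Thus $\operatorname{vol}(D_s)=P^2$ on a dense open set, and Theorem 1 applies. $\square$
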